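\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,ytableau,hyperref}
\ytableausetup{mathmode, boxsize=1.1em, centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bbfP}{\overline{\mathbf{P}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\SE}{\mathbf{S}^\sigma_{\alpha,E}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\newcommand{\tH}{\mathtt{H}}
\newcommand{\tcd}{\mathtt{cd}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SRT}{\mathrm{SRT}}
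\newcommand{\set}{\mathrm{set}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title[Simple quotients and projective covers]{Simple quotients and projective covers of $H_n(0)$-modules on permuted composition tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a composition of $n$, and let $\SE$ be an indecomposable summand of the $H_n(0)$-module on standard permuted composition tableaux of shape $\alpha$ and type $\sigma$. Choi, Kim, Nam, and Oh proved that its projective cover is a generalized ribbon module $\bbfP_{\bal_E}$. We give a short proof of this theorem. First, we find all homomorphisms from $\SE$ to simple modules: up to scalars, they are the indicator functions of certain sets of tableaux. This determines the cover, with no need for a covering map, a kernel, or the weak Bruhat order. Second, as a supplement, we recover the explicit essential epimorphism $\bbfP_{\bal_E}\to\SE$.
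\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simple modules and the projective indecomposable modules of the $0$-Hecke algebra $H_n(0)$ have been known since the work of Norton~\cite{Norton} in 1979. Both families are indexed by the subsets $D$ of $[n-1]$, and we write them as $\bfF_D$ and $\calP_D$. Huang~\cite{Huang} later realized the $\calP_D$, and certain direct sums of them, on standard tableaux of generalized ribbon shape.

The quasisymmetric characteristic~\cite{DKLT} has led to many other $H_n(0)$-modules with bases of tableaux. Tewari and van Willigenburg constructed modules for the quasisymmetric Schur functions~\cite{TW15} and extended the construction to standard permuted composition tableaux~\cite{TW19}. Their modules split into summands $\SE$, one for each equivalence class $E$ of tableaux, and $\SE$ is generated by its source tableau $\tau_E$. These summands are indecomposable~\cite{Konig,CKNO1}.

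Choi, Kim, Nam, and Oh attached a generalized composition $\bal_E$ to $\tau_E$ and proved that the ribbon module $\bbfP_{\bal_E}$ is the projective cover of $\SE$ \cite[Theorem 5.11]{CKNO2}. They construct an epimorphism $\eta:\bbfP_{\bal_E}\to\SE$, describe its kernel by four families of conditions, and show by an induction and a case analysis that the kernel lies in the radical. Kim and Yoo~\cite{KY} applied this technique to another family of modules.

Subsequent work has used the weak Bruhat order. Jung, Kim, Lee, and Oh~\cite{JKLO} showed that $\SE$ is a weak Bruhat interval module. Bardwell and Searles~\cite{BS} determined projective covers for a family of quotients of projective modules in every finite Coxeter type, in terms of right descent classes; see also~\cite{KLO,CNO}. To reach $\SE$ along these lines, one must first realize it as such a quotient or interval, and then identify the relevant descent classes.

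The first objective of this paper is to prove the theorem without realizing $\SE$ as anything else. A projective cover depends only on the simple quotients of the module, and here these can be written down. The descent set $\Delta$ of $\tau_E$ cuts $\tau_E$ into horizontal strips. Let $A\subseteq\Delta$ consist of the descents at which the two neighboring strips attack each other. We prove that
\begin{equation}\label{eq:top}
\SE/\rad(\SE)\;\cong\bigoplus_{A\subseteq D\subseteq\Delta}\bfF_D .
\end{equation}
To exclude every other $D$, we sort two neighboring strips together (Lemma~\ref{lem:nec}). To obtain each listed $D$, we check that one function with values $0$ and $1$ is a homomorphism (Lemma~\ref{lem:suf}). By Huang's decomposition, $\bbfP_{\bal_E}$ is the projective module with top~\eqref{eq:top}, so these two lemmas are the entire proof. The strips and the shape $\bal_E$ come from~\cite{CKNO2}, but no result of that paper is used.

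The second objective is to recover the additional fact that the particular map $\eta$ of~\cite{CKNO2} is a projective cover. This is not needed for the first objective.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:cover} proves the theorem, and Section~\ref{sec:eta} treats $\eta$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge1$, $[n]=\{1,\ldots,n\}$, and modules are finite dimensional left modules. A \emph{filling} of a diagram with $n$ boxes uses each element of $[n]$ once, and $s_i$ acts on fillings by exchanging $i$ and $i+1$.

\subsection{The $0$-Hecke algebra and projective covers}\label{subsec:hecke}

The $\C$-algebra $H_n(0)$ has idempotent generators $\pi_1,\ldots,\pi_{n-1}$ subject to the braid relations of $\SG_n$. For $K\subseteq[n-1]$, let $\pi_K$ be the product of generators along a reduced word for the longest element of $\langle s_i\mid i\in K\rangle$. Such a word may begin with any $i\in K$, so
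\begin{equation}\label{eq:absorb}
\pi_i\pi_K=\pi_K\qquad(i\in K).
\end{equation}

For $D\subseteq[n-1]$, let $\bfF_D$ be the space $\C$ on which $\pi_i$ acts by $0$ if $i\in D$ and by $1$ otherwise. These are all the simple modules~\cite{Norton}. Let $\calP_D$ be the projective indecomposable module with top $\bfF_D$.

An epimorphism from a projective module onto $M$ is a projective cover exactly when it induces an isomorphism of tops \cite[Chapter I, Section 4]{ARS}. Hence the projective cover of $M$ is
\begin{equation}\label{eq:cover}
\bigoplus_{D\subseteq[n-1]}\calP_D^{\,\oplus\dim\Hom_{H_n(0)}(M,\bfF_D)},
\end{equation}
and every epimorphism from this module onto $M$ is essential.

\subsection{The $H_n(0)$-action on standard ribbon tableaux}

Let $A\subseteq\Delta=\{d_1<\cdots<d_m\}\subseteq[n-1]$, and put $d_0=0$ and $d_{m+1}=n$. Consider the generalized composition
\[
\bal(A,\Delta)=(1^{d_1-d_0})\ \square_1\ (1^{d_2-d_1})\ \square_2\ \cdots\ \square_m\ (1^{d_{m+1}-d_m}),
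\]
where $\square_j$ is the near concatenation $\odot$ if $d_j\in A$, and is $\oplus$ otherwise. Its diagram has $m+1$ columns, the $j$th of length $d_j-d_{j-1}$. The bottom box of column $j+1$ lies directly right of the top box of column $j$ if $d_j\in A$, and diagonally northeast of it otherwise.

For $\bal=\bal(A,\Delta)$, let $\SRT(\bal)$ be the set of \emph{standard} fillings of this diagram, those that increase along rows and down columns. The module $\bbfP_\bal$ has basis $\SRT(\bal)$. If $i$ is in column $a$ of $T$ and $i+1$ is in column $b$, then
\begin{equation}\label{eq:ribbon}
\pi_i\star T=\begin{cases}
T&\text{if $a\ge b$,}\\
0&\text{if $a<b$ and $s_iT$ is not standard,}\\
s_iT&\text{if $a<b$ and $s_iT$ is standard.}
\end{cases}
\end{equation}
The three cases say that $i$ is in a higher row than $i+1$, the same row, or a lower row. The module is generated by the tableau $T_0$ whose $j$th column contains $d_{j-1}+1,\ldots,d_j$.

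\begin{theorem}[{\cite[Theorem 3.3]{Huang}}]\label{thm:huang}
We have $\bbfP_{\bal(A,\Delta)}\cong\bigoplus_{A\subseteq D\subseteq\Delta}\calP_D$.
\end{theorem}

Huang states this for the module $\bfP_\bal$ on which $\pi_i-1$ acts by $-T$, $0$, $s_iT$ in the three cases. Its summands are indexed by the complements of the sets $D$ above. Twisting by the automorphism $\pi_i\mapsto1-\pi_i$ complements the indices, and it gives~\eqref{eq:ribbon} once each tableau is multiplied by the sign of its reading word.

\subsection{The $H_n(0)$-action on standard permuted composition tableaux}

For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n$, the diagram $\tcd(\alpha)$ consists of the boxes $(p,k)$ with $1\le p\le\ell$ and $1\le k\le\alpha_p$. Here $p$ is the row, counted from the top, and $k$ is the column. Two distinct boxes \emph{attack} each other if they lie in one column, or if they are $(p,k)$ and $(q,k+1)$ with $p<q$.

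\begin{definition}\label{def:spct}
Let $\sigma\in\SG_\ell$. A \emph{standard permuted composition tableau} of shape $\alpha$ and type $\sigma$ is a filling $\tau$ of $\tcd(\alpha)$ such that
\begin{enumerate}
\item the first column, read downward, has the relative order of $\sigma$;
\item each row decreases from left to right;
\item if $p<q$ and $\tau_{p,k}>\tau_{q,k+1}$, then $(p,k+1)\in\tcd(\alpha)$ and $\tau_{p,k+1}>\tau_{q,k+1}$.
\end{enumerate}
Two such tableaux are \emph{equivalent} if every column has the same relative order in both.
\end{definition}

An integer $i\in[n-1]$ is a \emph{descent} of $\tau$ if $i+1$ is weakly right of $i$, and $\Des(\tau)$ is the set of descents. We call $\tau$ a \emph{source tableau} if $i+1$ is immediately left of $i$, in the same row, for every non-descent $i\in[n-1]$. Put
\begin{equation}\label{eq:action}
\pi_i\cdot\tau=\begin{cases}
\tau&\text{if $i\notin\Des(\tau)$,}\\
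0&\text{if $i\in\Des(\tau)$ and the boxes of $i$, $i+1$ attack,}\\
s_i\tau&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[{\cite{TW19}; see also \cite{TW15,CKNO1}}]\label{thm:tw}
For every equivalence class $E$, the rule~\eqref{eq:action} makes the $\C$-span of $E$ an $H_n(0)$-module $\SE$. The class contains a unique source tableau $\tau_E$, and $\tau_E$ generates $\SE$.
\end{theorem}

The last assertion is reproved in Remark~\ref{rem:cyclic}.

\section{The projective cover of $\SE$}\label{sec:cover}

Fix $\alpha$, $\sigma$, and an arbitrary class $E$. Write $\Delta=\Des(\tau_E)=\{d_1<\cdots<d_m\}$, with $d_0=0$ and $d_{m+1}=n$. For $1\le j\le m+1$, let $\tH_j$ be the set of boxes containing $d_{j-1}+1,\ldots,d_j$ in $\tau_E$. As $\tau_E$ is a source tableau, $\tH_j$ is a \emph{strip} of consecutive boxes in one row. Its leftmost box contains $d_j$ and lies in a column $l_j$; its rightmost box contains $d_{j-1}+1$ and lies in a column $r_j$. For $1\le j\le m$, the fact that $d_j$ is a descent means that
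\begin{equation}\label{eq:descent}
l_j\le r_{j+1}.
\end{equation}
Thus $\tH_{j+1}$ never lies entirely to the left of $\tH_j$, and so
\begin{equation}\label{eq:right}
\text{if $\tH_j$ and $\tH_{j+1}$ share no column, then $r_j<l_{j+1}$.}
\end{equation}

\begin{definition}
Let $A$ be the set of those $d_j\in\Delta$ for which some box of $\tH_j$ attacks some box of $\tH_{j+1}$. Put $\bal_E=\bal(A,\Delta)$.
\end{definition}

This agrees with the definition of $\bal_E$ in~\cite{CKNO2}, where $\odot$ is used when $r_j\ge l_{j+1}$ or when $d_{j-1}+1$ and $d_{j+1}$ are attacking. Indeed, if $r_j\ge l_{j+1}$, the two strips share a column by~\eqref{eq:right}. If $r_j<l_{j+1}$, the only pair of boxes from the two strips that can attack is the pair containing $d_{j-1}+1$ and $d_{j+1}$.

\begin{example}\label{ex}
The class in the last figure of~\cite{CKNO2} consists of
\[
\tau_E=\begin{ytableau}4&3\\5&2\\1\end{ytableau}\,,\qquad
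\tau'=\begin{ytableau}4&3\\5&1\\2\end{ytableau}\,,\qquad
\tau''=\begin{ytableau}4&2\\5&1\\3\end{ytableau}\,.
\]
The strips of $\tau_E$ contain $\{1\}$, $\{2\}$, $\{3,4\}$, and $\{5\}$. Hence $\Delta=\{1,2,4\}$, $A=\{2,4\}$, and $\bal_E=(1)\oplus(2,2)$. The indicator function of $\{\tau_E\}$ is a homomorphism onto $\bfF_{\{1,2,4\}}$, and that of $\{\tau_E,\tau'\}$ is a homomorphism onto $\bfF_{\{2,4\}}$.
\end{example}

We can now state the main theorem. Its last sentence is \cite[Theorem 5.11]{CKNO2}.

\begin{theorem}\label{thm:main}
The space $\Hom_{H_n(0)}(\SE,\bfF_D)$ has dimension $1$ if $A\subseteq D\subseteq\Delta$, and is zero otherwise. Consequently, $\bbfP_{\bal_E}$ is the projective cover of $\SE$.
\end{theorem}

The proof consists of two lemmas.

\begin{lemma}\label{lem:nec}
If there is a nonzero homomorphism $f:\SE\to\bfF_D$, then $A\subseteq D\subseteq\Delta$.
\end{lemma}

\begin{proof}
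Since $\tau_E$ is a generator, $f(\tau_E)\ne0$. Every $\pi_i$ with $i\notin\Delta$ fixes $\tau_E$, so $D\subseteq\Delta$.

Suppose that $d_j\in\Delta\setminus D$. The set $K=\{i\mid d_{j-1}<i<d_{j+1}\}$ is then disjoint from $D$, so $\tau=\pi_K\cdot\tau_E$ satisfies $f(\tau)=f(\tau_E)\neq0$. Therefore $\tau$ is a tableau, obtained from $\tau_E$ by permuting the entries of $\tH_j\cup\tH_{j+1}$. By~\eqref{eq:absorb}, it has no descent in $K$. That is, these entries move strictly to the left as they increase. In particular the two strips share no column, and $\tH_{j+1}$ lies to the right of $\tH_j$ by~\eqref{eq:right}. So in $\tau$ every entry of $\tH_{j+1}$ is smaller than every entry of $\tH_j$, whereas in $\tau_E$ it is larger. But an exchange in~\eqref{eq:action} never alters the relative order of the entries in two attacking boxes. Hence $d_j\notin A$.
\end{proof}

\begin{lemma}\label{lem:suf}
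If $A\subseteq D\subseteq\Delta$, then there is a nonzero homomorphism $f_D:\SE\to\bfF_D$.
\end{lemma}

\begin{proof}
Cut $[n]$ after each element of $D$ into intervals $I_1,I_2,\ldots$, and let $R_t$ be the set of boxes that $I_t$ occupies in $\tau_E$. Since $D\subseteq\Delta$, each $R_t$ is a union of consecutive strips $\tH_a,\ldots,\tH_b$. Since $A\subseteq D$, no two consecutive strips in this list attack, and~\eqref{eq:right} gives
\begin{equation}\label{eq:chain}
l_a\le r_a<l_{a+1}\le r_{a+1}<\cdots<l_b\le r_b .
\end{equation}
Nonconsecutive strips in the list have a whole column between them, so no two boxes of $R_t$ attack.

Call $\tau\in E$ \emph{aligned} if it fills $R_t$ with $I_t$ for every $t$. Define a linear map $f_D:\SE\to\C$ by
\[
f_D(\tau)=\begin{cases}1&\text{if $\tau$ is aligned,}\\0&\text{otherwise.}\end{cases}
\]
Then $f_D(\tau_E)=1$. Let $\tau\in E$ and $i\in[n-1]$.

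\smallskip
{\it Case 1: $i\notin D$.} We show that $f_D(\pi_i\cdot\tau)=f_D(\tau)$. The numbers $i$ and $i+1$ lie in the same interval $I_t$, so exchanging them does not affect alignment. This settles the claim unless $\pi_i\cdot\tau=0$. In that event the boxes of $i$ and $i+1$ attack, so they do not both lie in $R_t$. Thus $\tau$ is not aligned, and both sides vanish.

\smallskip
{\it Case 2: $i=d_j\in D$.} We show that $f_D(\pi_i\cdot\tau)=0$. If $\pi_i\cdot\tau\neq0$, it is a tableau with no descent at $i$. So it suffices to show that every aligned tableau has a descent at $i$. Let $i=\max I_t$, so that $\tH_j$ is the last strip of $R_t$ and $\tH_{j+1}$ is the first strip of $R_{t+1}$. In an aligned tableau, $i$ is the largest entry of $R_t$. As rows decrease, it lies at the left end of a strip of $R_t$, hence in a column $\le l_j$ by~\eqref{eq:chain}. Likewise $i+1$, the smallest entry of $R_{t+1}$, lies at the right end of a strip of $R_{t+1}$, hence in a column $\ge r_{j+1}$. By~\eqref{eq:descent}, $i$ is a descent.
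\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A homomorphism $\SE\to\bfF_D$ is determined by its value at $\tau_E$, so the two lemmas give the first assertion. By~\eqref{eq:cover}, the projective cover is $\bigoplus_{A\subseteq D\subseteq\Delta}\calP_D$, which is $\bbfP_{\bal_E}$ by Theorem~\ref{thm:huang}.
\end{proof}

Counting summands recovers \cite[Corollary 5.12]{CKNO2}, and the proof also describes the radical.

\begin{corollary}
The projective cover of $\SE$ has $2^{|\Delta\setminus A|}$ indecomposable summands, so it is indecomposable if and only if $A=\Delta$. Moreover, $\rad(\SE)=\bigcap_{A\subseteq D\subseteq\Delta}\ker(f_D)$.
\end{corollary}

\begin{remark}
The argument of Lemma~\ref{lem:nec} also gives the covers, found in~\cite{CKNO2}, of the dual immaculate module $\calV_\alpha$ of~\cite{BBSSZ} and the extended Schur module $X_\alpha$ of~\cite{Searles}. Take $\Delta=\set(\alpha)$, the set of proper partial sums of $\alpha$. Each module is generated by the tableau whose $j$th row contains $d_{j-1}+1,\ldots,d_j$, and this tableau is fixed by $\pi_i$ for $i\notin\Delta$. So a simple quotient $\bfF_D$ has $D\subseteq\Delta$. If $d_j\notin D$, we obtain as before a tableau that has the entries $d_{j-1}+1,\ldots,d_{j+1}$ in rows $j$ and $j+1$ and is fixed by $\pi_i$ for all $i\in K$.

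In $\calV_\alpha$, being fixed by $\pi_i$ means that $i$ is weakly below $i+1$. The lower row would then hold the smaller entries, although the first column increases downward. In $X_\alpha$, it means that $i$ is strictly left of $i+1$. The two rows would then share no column, although both meet the first. Hence $D=\Delta$, and both modules have projective cover $\calP_{\set(\alpha)}$.
\end{remark}

\section{An essential epimorphism from $\bbfP_{\bal_E}$ to $\SE$}\label{sec:eta}

Theorem~\ref{thm:main} is now proved, and this section only makes the covering map explicit. Let $T$ be a filling of the diagram of $\bal_E$ with increasing columns. Write $\tau_T$ for the filling of $\tcd(\alpha)$ in which $\tH_j$ contains the entries of the $j$th column of $T$, decreasing from left to right. For any filling $\tau$ of $\tcd(\alpha)$, put $[\tau]=\tau$ if $\tau\in E$ and $[\tau]=0$ otherwise. Following~\cite{CKNO2}, define a linear map
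\[
\eta:\bbfP_{\bal_E}\to\SE,\qquad T\mapsto[\tau_T].
\]

\begin{theorem}[{\cite[Theorems 5.3 and 5.11]{CKNO2}}]\label{thm:eta}
The map $\eta$ is an essential epimorphism of $H_n(0)$-modules.
\end{theorem}

Call two boxes \emph{tied} if they lie in one row or attack each other. The first lemma presents $E$ as the set of linear extensions of a poset, a point of view taken from~\cite{DHT,CKO}.

\begin{lemma}\label{lem:tied}
A filling of $\tcd(\alpha)$ lies in $E$ if and only if it orders the entries of every two tied boxes as $\tau_E$ does.
\end{lemma}

\begin{proof}
All comparisons in Definition~\ref{def:spct} are between tied boxes, which proves the ``if'' part. Conversely, let $\tau\in E$. Two boxes in one row or one column are ordered as in $\tau_E$ by definition. For $p<q$, conditions (2) and (3) show that $\tau_{p,k}>\tau_{q,k+1}$ exactly when $(p,k+1)\in\tcd(\alpha)$ and $\tau_{p,k+1}>\tau_{q,k+1}$. The latter condition depends only on $E$.
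\end{proof}

The second lemma is \cite[Lemma 5.5]{CKNO2}, for which we give a different proof.

\begin{lemma}\label{lem:des}
Let $\tau\in E$ have $i$ in $\tH_a$ and $i+1$ in $\tH_b$. Then $i\in\Des(\tau)$ if and only if $a<b$.
\end{lemma}

\begin{proof}
For boxes $x$ and $y$, write $x\prec y$ if the entry of $x$ is smaller than that of $y$ in every tableau of $E$. Suppose that $\tau_E(x)<\tau_E(y)$ and that $y$ is weakly left of $x$. We claim that $x\prec y$, and that $x\prec z\prec y$ for some box $z$ unless $x$ and $y$ lie in one column or one strip.

We use induction on $\tau_E(y)-\tau_E(x)$. The claim is clear if $x$ and $y$ lie in one column or one strip, so assume otherwise. Walk through the boxes containing $\tau_E(x),\tau_E(x)+1,\ldots,\tau_E(y)$ in $\tau_E$. Each step goes either one box left within a strip, or weakly right. If the first step goes left, let $z$ be the box it reaches. If not, the walk must visit the column of $x$ again before it reaches $y$, and we let $z$ be such a box. In both cases $x\prec z$, $z\ne y$, and $y$ is weakly left of $z$. So $z\prec y$ by induction, proving the claim.

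Now let $x$ and $y$ be the boxes of $i$ and $i+1$ in $\tau$. If $a=b$, then $i$ is not a descent because rows decrease. If $a>b$ and $i$ were a descent, the claim would give $y\prec x$, which is false in $\tau$. If $a<b$ and $i$ were not a descent, the claim would give an entry of $\tau$ strictly between $i$ and $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Every tableau in $E$ equals $\tau_T$ for a unique filling $T$ with increasing columns, and this $T$ is standard. Indeed, if $d_j\in A$, then by Lemma~\ref{lem:tied} some entry of $\tH_j$ is smaller than some entry of $\tH_{j+1}$. So the top entry of column $j$ of $T$ is smaller than the bottom entry of column $j+1$. Thus $\eta$ is surjective.

Next let $T\in\SRT(\bal_E)$ have $i$ in column $a$ and $i+1$ in column $b$, and put $\tau=\tau_T$.

\smallskip
{\it Case 1: $a\ge b$.} Here $\pi_i$ fixes $T$, and it fixes $[\tau]$ by Lemma~\ref{lem:des}.

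\smallskip
{\it Case 2: $a<b$.} Here $\eta(\pi_i\star T)=[s_i\tau]$; if $s_iT$ is not standard, both sides vanish by the first paragraph. If $\tau\in E$, then $i$ is a descent of $\tau$ by Lemma~\ref{lem:des}, so $i$ and $i+1$ lie in different rows.

Suppose that the boxes of $i$ and $i+1$ are tied. Then $s_i\tau$ and $\tau_E$ order them oppositely, so $[s_i\tau]=0$ by Lemma~\ref{lem:tied}. Also $\pi_i\cdot[\tau]=0$, since for $\tau\in E$ the boxes must attack. Suppose instead that they are not tied. Then $\tau\in E$ if and only if $s_i\tau\in E$, by Lemma~\ref{lem:tied}, and~\eqref{eq:action} gives $\pi_i\cdot[\tau]=[s_i\tau]$.

\smallskip
So $\eta$ is an epimorphism. It is essential by Theorem~\ref{thm:main} and the last sentence of Subsection~\ref{subsec:hecke}.
\end{proof}

We end with a remark on the input to Section~\ref{sec:cover}.

\begin{remark}\label{rem:cyclic}
The proof that $\eta$ is an epimorphism uses only that $\tau_E$ is a source tableau in $E$, and not that it generates $\SE$. Since $T_0$ generates $\bbfP_{\bal_E}$ and $\eta(T_0)=\tau_E$, it reproves the last assertion of Theorem~\ref{thm:tw}. Thus the only facts about permuted composition tableaux taken on trust are those needed to state Theorem~\ref{thm:main}: that $\SE$ is a module and that $E$ has a source tableau.
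\end{remark}

\end{document}
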